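\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\bw}{\mathbf w}
\newcommand{\cqfd}{\hfill$\Box$\par\bigskip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Anomalous dissipation for cross products of random gradients.\\ The sharp threshold.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a passive scalar advected on the torus $\TT^N$, $N\geq3$, by the cross product of $N-1$ random gradients whose joint law at each point has a bounded density. Bagnara, Boutros, De Lellis and Mayboroda proved that there is almost surely no anomalous dissipation when the gradients are H\"older continuous with exponent larger than $1/8$, and they expected this restriction to be technical. We prove that it is optimal, endpoint included: there is a stationary law on $C^{1,1/8}$ potentials for which every realization dissipates some smooth datum anomalously. The proof uses test functions built on local rectifications of the field, as in Briane's approach to the homogenization of transport equations. The same construction shows that the exponent $j/(j+2)$ of the random Morse--Sard theorem is optimal in all dimensions, a question left open by the same authors.
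\end{abstract}

\section{Introduction}
We are interested in the limit $\ep\to0$ in the advection-diffusion equation
\begin{equation}\label{eque}
\left\{\begin{array}{ll}
\partial_t u_\ep+b\cdot\nabla u_\ep=\ep\,\Delta u_\ep & \mbox{in }(0,\infty)\times\TT^N\\[1mm]
u_\ep(0,\cdot)=u^0 & \mbox{in }\TT^N,
\end{array}\right.
\end{equation}
where $b$ is a steady, continuous, divergence free field and $u^0$ is bounded. The unique finite energy solution satisfies the maximum principle and the identity
\begin{equation}\label{energy}
\|u_\ep(T,\cdot)\|_{L^2}^2+2\,\mathcal D_\ep(T)=\|u^0\|_{L^2}^2,\qquad
\mathcal D_\ep(T):=\ep\int_0^T\!\!\int_{\TT^N}|\nabla u_\ep|^2\,dx\,dt.
\end{equation}
The field $b$ \emph{dissipates anomalously} if $\limsup_{\ep\to0}\mathcal D_\ep(T)>0$ for some $u^0$ and $T$. It has the \emph{renormalization property} if, for any bounded weak solution $u$ to \eqref{eque} with $\ep=0$ and any $\Phi\in C^1(\RR)$, the function $\Phi(u)$ is a weak solution with datum $\Phi(u^0)$. The second property excludes the first one (see Remark~\ref{rem.ren}).

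DiPerna and Lions \cite{DiLi} proved the renormalization property for Sobolev fields. H\"older fields which dissipate anomalously were built in \cite{DEIJ,CCS,AV} in the time-dependent case, and by Johansson and Sorella \cite{JS} in the steady planar case. For steady planar fields Alberti, Bianchini and Crippa \cite{ABC2} characterized renormalization by a weak Sard property of the stream function; see also \cite{Pap} for the relation between this property and dissipation.

Bagnara, Boutros, De Lellis and Mayboroda \cite{BBDM} asked what happens for a random field. In dimension two they showed that continuity and a mild non-degeneracy of the law give renormalization almost surely. In dimension $N\geq3$ they considered the fields
\begin{equation}\label{cross}
b=b_w:=\nabla w^2\times\cdots\times\nabla w^N,
\end{equation}
where $w=(w^2,\dots,w^N)$ is a random $C^1$ map. For $N=3$ these are the Clebsch fields of fluid mechanics. For a random map with values in $\RR^p$ their non-degeneracy condition reads
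\begin{equation}\label{dens}
\PP\big(|Dw(x)-M|\leq r\big)\leq C\,r^{pN}\qquad\forall\,x\in\TT^N,\ M\in\RR^{p\times N},\ r>0.
\end{equation}
Under \eqref{dens} they proved the two following results.
\begin{itemize}
\item If $p=N-1$ and $w\in C^{1,\alpha}$ with $\alpha>1/8$, then $b_w$ has almost surely the renormalization property \cite[Theorems 1.4 and 2.4]{BBDM}. They write that the exponent ``looks like a technical point'', and find it likely that the structure \eqref{cross} is still an obstruction to dissipation for random continuous fields.
\item If $p=N-j$ and $w\in C^{1,\alpha}$ with $\alpha>j/(j+2)$, then $w$ has almost surely the Morse--Sard property \cite[Theorem 1.5]{BBDM}. They leave open whether this exponent is sharp for any choice of $N$ and $j$.
\end{itemize}
The closest negative result is the construction in \cite{ABC1} of $C^{1,\alpha}$ maps having a non-negligible family of branching level sets. It is deterministic, and it concerns neither the condition \eqref{dens} nor the diffusive problem \eqref{eque}.

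We settle both questions. For every $N\geq3$ we build a stationary random map, bounded in $C^{1,1/8}$ and satisfying \eqref{dens}, such that every realization of $b_w$ dissipates anomalously (see Theorem~\ref{thm.main}). The datum is smooth and the dissipation stays bounded below along the whole family $\ep\to0$. This yields an exact criterion: a modulus of continuity $\omega$ of $Dw$ enforces renormalization for all the laws satisfying \eqref{dens} if and only if
\begin{equation}\label{crit}
\liminf_{r\to0}\;r^{-1/8}\,\omega(r)=0.
\end{equation}
The same holds for the Morse--Sard property with $j/(j+2)$ in place of $1/8$ (see Proposition~\ref{pro.sard}).

Our approach comes from Briane's work \cite{Bri} on the homogenization of transport equations with a drift of the form \eqref{cross}. There the potentials are completed by a function $w^1$ into a diffeomorphism $W=(w^1,w)$, and the equation is tested with $\psi\circ W$. The point is the identity
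\begin{equation}\label{rect}
b_w\cdot\nabla(\psi\circ W)=\det(DW)\,(\partial_1\psi)\circ W,
\end{equation}
in which neither the oscillations of the field nor the transverse derivatives of $\psi$ appear. We use \eqref{rect} tube by tube, for a field which has no global rectification. Two trees of flux tubes, carrying the same values of $w$, converge to the same Cantor set. By \eqref{rect} the values $+1$ and $-1$ injected in the two trees can be followed down to the diffusive scale, where their proximity forces dissipation. The tubes split without loss of flux along non-degenerate saddles, and this gives both \eqref{dens} and the endpoint exponent. The use of nested cells around a Cantor set is classical: we owe it to Whitney \cite{Whi}, Aizenman \cite{Aiz} and, for branching level sets, to \cite{ABC1}.

The main theorem is stated and proved in Section~\ref{s.res}. Section~\ref{s.exa} contains two other uses of the construction: the Morse--Sard exponent in Section~\ref{ss.sard}, and deterministic fields of any H\"older exponent less than one in Section~\ref{ss.det}.

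\subsubsection*{Notations}
\begin{itemize}
\item $\TT^N:=(\RR/2\pi\mathbb Z)^N$. A box of $\RR^N$ with sides less than $2\pi$ is seen as a subset of $\TT^N$.
\item $Dw$ is the matrix whose rows are the gradients of the components of $w$. The cross product is defined by $\xi\cdot b_w=\det(\xi,\nabla w^2,\dots,\nabla w^N)$ for $\xi\in\RR^N$.
\item $I$ is a unit matrix, and $\mathcal U_p$ is the set of the $L\in\RR^{p\times p}$ with $\|L-I\|\leq1/2$ in operator norm.
\item $|E|$ is the Lebesgue measure of $E$. ``Near $E$'' means on a neighborhood of $E$.
\item A modulus $\omega$ is a positive non-decreasing function on $(0,\infty)$ with $\omega(0^+)=0$. We write $w\in C^{1,\omega}$ if $|Dw(x)-Dw(y)|\leq R\,\omega(|x-y|)$ for some constant $R$.
\item $\kappa\in C^\infty(\RR)$ is a fixed function with $\kappa=0$ on $(-\infty,\frac14]$, $\kappa=1$ on $[\frac34,\infty)$ and $\kappa'>0$ on $(\frac14,\frac34)$.
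\item $c$ and $C$ are positive deterministic constants, not necessarily the same at each occurrence.
\end{itemize}

\section{The main result}\label{s.res}
\begin{Thm}\label{thm.main}
Let $N\geq3$.
\begin{itemize}
\item[$(i)$] There exist a stationary random map $\bw:\TT^N\to\RR^{N-1}$ satisfying \eqref{dens} and constants $c,C>0$ with the following properties. Every realization satisfies $\|\bw\|_{C^{1,1/8}}\leq C$. For every realization and every $T\in(0,1]$ there exists $u^0\in C^\infty(\TT^N)$, $|u^0|\leq1$, such that the solutions to \eqref{eque} with $b=b_\bw$ satisfy
\begin{equation}\label{anom}
\liminf_{\ep\to0}\;\mathcal D_\ep(T)\geq c\,T.
\end{equation}
In particular, no realization of $b_\bw$ has the renormalization property.
\item[$(ii)$] Let $\omega$ be a modulus satisfying \eqref{crit}, and let $\bw:\TT^N\to\RR^{N-1}$ be a random map which satisfies \eqref{dens} and belongs almost surely to $C^{1,\omega}$. Then almost surely $b_\bw$ has the renormalization property and does not dissipate anomalously.
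\end{itemize}
\end{Thm}

\begin{Rem}
If \eqref{crit} fails, then $C^{1,1/8}\subset C^{1,\omega}$. So $(i)$ and $(ii)$ cover all the moduli. The substance of the theorem is $(i)$, while $(ii)$ is the argument of \cite{BBDM} written for a general modulus. The law in $(i)$ is not Gaussian, and we make no claim about Gaussian potentials below the threshold.
\end{Rem}

\begin{Rem}\label{rem.ren}
Assume that $\mathcal D_\ep(T)\geq\delta>0$ along a sequence $\ep\to0$. A weak-$\ast$ limit point $u$ of $u_\ep$ is a bounded weak solution to the transport equation, and \eqref{energy} gives $\int_T^{T+1}\|u\|_{L^2}^2\,dt\leq\|u^0\|_{L^2}^2-2\delta$. The integral of a weak solution is constant in time, so $u^2$ is not a weak solution with datum $(u^0)^2$. Hence renormalization fails.
\end{Rem}

The potential is obtained by iterating a smooth pattern. We describe the iteration for maps from $\TT^d$ into $\RR^k$, $d>k\geq1$. Theorem~\ref{thm.main} uses $(d,k)=(3,2)$, and Section~\ref{ss.sard} uses $k=1$.

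A smooth map $f$ from an open subset of $\TT^d$ into $\RR^k$ is \emph{non-degenerate} at $x$ if
\begin{equation}\label{nondeg}
\big\{\partial_\xi Df(x)+L\,Df(x)+Df(x)\,A:\ \xi\in\RR^d,\ L\in\RR^{k\times k},\ A\in\RR^{d\times d}\big\}=\RR^{k\times d}.
\end{equation}
Equivalently, $Df$ is transversal at $x$ to the manifold of the matrices having the same rank as $Df(x)$. This is an open condition, invariant under diffeomorphisms of the source and affine isomorphisms of the target. It holds where $Df$ has rank $k$. For $k=1$ it defines the Morse functions. For $(d,k)=(3,2)$ it implies $Df(x)\neq0$, since $3<6$.

\begin{Def}
Let $\alpha\in(0,1)$. A \emph{cell of type} $(d,k,\alpha)$ consists of the following data.
\begin{itemize}
\item An integer $m\geq2$. We set $\lambda:=m^{-1/(1+\alpha)}$, and we divide $Q:=[0,1]^k$ into $m^k$ equal cubes $Q_i=\tau_i(Q)$, $i\in\I$, where $\tau_i(y):=y_i+y/m$.
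\item A closed box $B\subset\TT^d$, an open box $U\subset B$, and homotheties $S_i$, $i\in\I$, of ratio $\lambda$, such that the boxes $S_i(B)$ are pairwise disjoint and contained in $U$.
\item Two everywhere non-degenerate maps $h,f\in C^\infty(\TT^d)^k$ such that
\begin{equation}\label{cell}
f=h\ \mbox{ near }\TT^d\setminus U,\qquad f=\tau_i\circ h\circ S_i^{-1}\ \mbox{ near }S_i(B),\qquad Df\neq0\ \mbox{ in }B.
\end{equation}
\end{itemize}
\end{Def}

For a word $v=(i_1,\dots,i_n)\in\I^n$ we write $|v|:=n$, $S_v:=S_{i_1}\circ\cdots\circ S_{i_n}$ and $\tau_v:=\tau_{i_1}\circ\cdots\circ\tau_{i_n}$. The empty word gives the identity. If $\varphi$ is supported in $B$, then $\varphi\circ S_v^{-1}$ is extended by zero outside $S_v(B)$. With a cell we associate
\begin{equation}\label{defw}
w:=h+\sum_{n\geq0}m^{-n}\sum_{|v|=n}(f-h)\circ S_v^{-1},\qquad
K:=\bigcap_{n\geq0}\bigcup_{|v|=n}S_v(B),\qquad \Omega:=B\setminus\bigcup_{i\in\I}S_i(U).
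\end{equation}

Next we lift $w$ to dimension $N\geq d$, with $p:=N-d+k$ and $x=(x',x'')\in\TT^d\times\TT^{N-d}$. The map $(y,t)\mapsto\sqrt{2(y+C)}\,(\cos t,\sin t)$ is injective with Jacobian $1$ on $(-C,\infty)\times\TT$. Applying it $N-d$ times, each time to the last real coordinate and to the next angle, we get a smooth injective map $\iota$ with values in $\RR^p$, defined near $w(\TT^d)\times\TT^{N-d}$, with $\det(D\iota)=1$. We set
\begin{equation}\label{defbw}
\widetilde w(x):=\iota\big(w(x'),x''\big),\qquad \bw:=L\,(\widetilde w\circ G),\qquad
G_i(x):=x_i+\theta_i+\sum_{l=1}^N\big(\xi_{il}\cos x_l+\xi'_{il}\sin x_l\big).
\end{equation}
Here $L$ is uniform in $\mathcal U_p$, $\theta$ is uniform in $\TT^N$, each pair $(\xi_{il},\xi'_{il})$ is uniform in the centered disc of radius $1/(2N)$, and all these variables are independent. Since $DG\in\mathcal U_N$ everywhere, $G$ is a diffeomorphism of $\TT^N$.

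The proof of Theorem~\ref{thm.main} rests on four lemmas. Three of them are general, and two involve the exponent
\begin{equation}\label{alstar}
\alpha_*(d,k):=\frac{d-k}{k\,(d+1)},\qquad\mbox{so that}\quad \alpha_*(3,2)=\frac18,\quad \alpha_*(j+1,1)=\frac j{j+2}.
\end{equation}

\begin{Lem}\label{lem.iter}
For any cell of type $(d,k,\alpha)$, the map $w$ belongs to $C^{1,\alpha}(\TT^d)^k$ and agrees with $h$ outside $B$. Moreover,
\begin{equation}\label{self}
w=\tau_v\circ f\circ S_v^{-1}\quad\mbox{near }S_v(\Omega)\qquad\mbox{for every word }v.
\end{equation}
We have $|K|=0$ and $Dw=0$ on $K$. If $x\in S_v(B)$ and $y\in\tau_v(Q)$ for all the prefixes $v$ of an infinite word, then $w(x)=y$.
\end{Lem}

\begin{Lem}\label{lem.rand}
For any cell of type $(d,k,\alpha)$ with $\alpha=\alpha_*(d,k)$, the random map $\bw$ of \eqref{defbw} is stationary, is bounded in $C^{1,\alpha}$ by a deterministic constant, and satisfies \eqref{dens}.
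\end{Lem}

\begin{Lem}\label{lem.cover}
Let $N\geq d>k\geq1$, and let $\omega$ be a modulus with $\liminf_{r\to0}r^{-\alpha_*(d,k)}\,\omega(r)=0$. Let $\bw:\TT^N\to\RR^{N-d+k}$ be any random map which satisfies \eqref{dens} and belongs almost surely to $C^{1,\omega}$. Then the image by $\bw$ of $\{\rank D\bw\leq N-d\}$ is almost surely a null set.
\end{Lem}

The last lemma is the core of the construction. For $(d,k)=(3,2)$ we write $x=(s,z)\in\RR\times\RR^2$, and we fix
\[
B:=[0,6]\times[-3,3]^2,\qquad U:=(1,6)\times(-3,3)^2,\qquad z^+:=(1,0),\quad z^-:=(-2,0).
\]
The two \emph{inlets} of the cell, and two probability densities carried by them, are
\[
\Pi^\pm:=[0,1]\times(z^\pm+Q),\qquad \nu^\pm(s,z):=\kappa'(s)\,1_{\Pi^\pm}(s,z).
\]

\begin{Lem}\label{lem.tube}
For any $\alpha\in(0,1/2)$ there exist a cell of type $(3,2,\alpha)$ with these boxes $B,U$, and two disjoint compact sets $\Gamma^\pm\subset B$ satisfying
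\begin{equation}\label{Gamma}
\Gamma^\pm\setminus U=\Pi^\pm,\qquad \Gamma^\pm\cap S_i(B)=S_i(\Pi^\pm)\quad\forall\,i\in\I,
\end{equation}
with the following property. For any $\eta\in(0,1)$ there exist smooth functions $\chi_\eta^\pm$ supported in $\Gamma^\pm$ such that $0\leq\chi^\pm_\eta\leq1$ and, with $\gamma:=m^2\lambda^3<1$,
\begin{equation}\label{test}
|\nabla\chi_\eta^\pm|\leq\frac C\eta,\qquad
\Big\|\,b_f\cdot\nabla\chi_\eta^\pm-\nu^\pm+\gamma^{-1}\sum_{i\in\I}\nu^\pm\circ S_i^{-1}\Big\|_{L^1}\leq2\eta.
\end{equation}
\end{Lem}

\noindent
{\bf Proof of Theorem~\ref{thm.main}.}
Take the cell of Lemma~\ref{lem.tube} with $\alpha=1/8$, and define $\bw$ by \eqref{defw} and \eqref{defbw}. By Lemma~\ref{lem.rand} and Remark~\ref{rem.ren}, part $(i)$ reduces to \eqref{anom}. It is enough to prove it for $T\leq T_0$, where $T_0>0$ is deterministic, since $\mathcal D_\ep$ is non-decreasing.

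\medskip\noindent
{\it Step 1: Change of variables.}
Since $\det(D\iota)=1$, we have $b_{\widetilde w}(x)=(b_w(x'),0)$. We denote this field by $b$. For any smooth $\varphi$,
\[
b_\bw\cdot\nabla(\varphi\circ G)=\det(L)\det(DG)\,(b\cdot\nabla\varphi)\circ G.
\]
Write the solution to \eqref{eque} as $u\circ G$, and rename $u^0$ the initial value of $u$. Then for any $\varphi\in C^\infty(\TT^N)$ and $t>0$,
\begin{equation}\label{weak}
\int\sigma\,\big(u(t)-u^0\big)\,\varphi=\int_0^t\!\!\int u\;b\cdot\nabla\varphi-\ep\int_0^t\!\!\int a\nabla u\cdot\nabla\varphi,
\end{equation}
where $\sigma\circ G:=(\det L\,\det DG)^{-1}$ and $a\circ G:=(\sigma\circ G)\,DG\,DG^T$. We have $c\leq\sigma\leq C$ and $|a|\leq C$.

The quantity $D:=\ep\int_0^T\|\nabla u\|_{L^2}^2\,dt$ is comparable to $\mathcal D_\ep(T)$. So we have to find a smooth $u^0$, with $|u^0|\leq1$, such that $D\geq cT$ for all $\ep\leq T$. We may assume that $D\leq1$, and we have $|u|\leq1$. In the sequel all the test functions depend on $x'$ only, and the measure of $\TT^{N-3}$ is normalized to one. The constants do not depend on $\ep$, on $T$, or on the parameters $\eta$ and $n_0$ introduced below.

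\medskip\noindent
{\it Step 2: The test function.}
Set $\beta:=m^2\lambda>1$, and let $n\geq0$ be the integer such that $\beta^{-n-1}<\ep\leq\beta^{-n}$. For $\eta\in(0,1)$ and $0\leq l<n$ set $\eta_l:=\eta\,\beta^{-(n-l)/4}$, and define
\[
\chi:=\sum_{l=0}^{n-1}\chi_l,\qquad \chi_l:=\sum_{|v|=l}\big(\chi^+_{\eta_l}-\chi^-_{\eta_l}\big)\circ S_v^{-1}.
\]
For any $l\geq0$ also define $\nu_l:=\gamma^{-l}\sum_{|v|=l}(\nu^+-\nu^-)\circ S_v^{-1}$.

By \eqref{Gamma} we have $\Gamma^\pm\subset\Omega$. Hence \eqref{self} gives, for $|v|=l$,
\[
b\cdot\nabla\big(\chi^\pm_{\eta_l}\circ S_v^{-1}\big)=\gamma^{-l}\,\big(b_f\cdot\nabla\chi^\pm_{\eta_l}\big)\circ S_v^{-1}.
\]
There are $m^{2l}$ words of length $l$, and each $S_v$ has Jacobian $\lambda^{3l}$. So \eqref{test} yields
\[
\|b\cdot\nabla\chi_l-\nu_l+\nu_{l+1}\|_{L^1}\leq4\eta_l,\qquad \|\nabla\chi_l\|_{L^2}\leq C\,\beta^{l/2}/\eta_l,\qquad \|\chi_l\|_{L^1}\leq C\gamma^l.
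\]
Summing the first two estimates over $l$ we get
\begin{equation}\label{chi}
\|b\cdot\nabla\chi-\nu_0+\nu_n\|_{L^1}\leq C\eta,\qquad
\sqrt\ep\,\|\nabla\chi\|_{L^2}\leq\frac C\eta\sum_{l<n}\beta^{-(n-l)/4}\leq\frac C\eta.
\end{equation}
The function $\nu^+-\nu^-$ is bounded and has zero mean. We apply the Poincar\'e inequality in each box $S_v(B)$, $|v|=n$, and then the Cauchy--Schwarz inequality to the sum over the $m^{2n}$ boxes:
\begin{equation}\label{poin}
\Big|\int u\,\nu_n\Big|\leq C\,\gamma^{-n}\lambda^{5n/2}\,m^n\,\|\nabla u\|_{L^2}=C\,\beta^{-n/2}\,\|\nabla u\|_{L^2}\leq C\sqrt\ep\,\|\nabla u\|_{L^2}.
\end{equation}

\medskip\noindent
{\it Step 3: The initial datum.}
Fix smooth functions $\varphi^\pm\geq\nu^\pm$ with disjoint supports, such that $\supp\varphi^\pm$ is contained in $B\cap\{0<s<1\}$ and does not meet $\Pi^\mp$. For an integer $n_0\geq1$ consider the compact sets
\[
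Z^\pm:=\supp\varphi^\pm\cup\bigcup_{|v|<n_0}S_v(\Gamma^\pm).
\]
They are disjoint. Indeed, $S_v(B)$ and $S_{v'}(B)$ are disjoint unless one word is a prefix of the other. By \eqref{Gamma}, $\Gamma^\pm$ meets $S_i(B)$ only in $S_i(\Pi^\pm)$. Finally, the sets $\Pi^\pm$ and $\supp\varphi^\pm$ meet neither $\Gamma^\mp$ nor $U$, and $U$ contains $S_v(B)$ for every non-empty word $v$.

Choose $u^0$ smooth with $|u^0|\leq1$ and $u^0=\pm1$ on $Z^\pm$. For $l<n_0$ we have $u^0\chi_l=|\chi_l|\geq u(T)\,\chi_l$. Therefore
\begin{equation}\label{upper}
\int\sigma\,\big(u(T)-u^0\big)\,\chi\leq C\sum_{n_0\leq l<n}\|\chi_l\|_{L^1}\leq C\,\gamma^{n_0}.
\end{equation}
Moreover, using \eqref{weak} with $\varphi^\pm$ and $D\leq1$, we have for $t\leq T$ and $\ep\leq T$,
\[
\int\big(1\mp u(t)\big)\,\nu^\pm\leq\mp\,C\int\sigma\,\big(u(t)-u^0\big)\,\varphi^\pm\leq C\,\big(t+\sqrt{\ep t}\,\big)\leq C\,T.
\]
Since $\nu^\pm$ are probability densities, it follows that
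\begin{equation}\label{inflow}
\int u(t)\,\nu_0\geq2-C\,T\qquad\forall\,t\in[0,T].
\end{equation}

\medskip\noindent
{\it Step 4: The lower bound.}
Take $\varphi=\chi$ and $t=T$ in \eqref{weak}. Estimates \eqref{chi}--\eqref{inflow} give a constant $C_1\geq1$ such that
\[
C_1\gamma^{n_0}\geq T\,\big(2-C_1T-C_1\eta\big)-\frac{C_1}\eta\,\sqrt{TD}.
\]
Choose $\eta=T_0:=1/(4C_1)$. For $T\leq T_0$ choose $n_0$, independent of $\ep$, such that $C_1\gamma^{n_0}\leq T/2$. Then $T\leq4C_1^2\sqrt{TD}$, that is $D\geq T/(16\,C_1^4)$. This proves $(i)$.

\medskip\noindent
{\it Step 5: Proof of $(ii)$.}
We use the following deterministic criterion, which is derived in \cite[Section 2]{BBDM} from \cite[Sections 6.2--6.3]{ABC2} and the proof of \cite[Lemma 2.16]{ABC1}. If $w\in C^1(\TT^N)^{N-1}$, and if the two sets
\[
\{\rank Dw\leq N-2\}\subset\TT^N\qquad\mbox{and}\qquad w\big(\{\rank Dw\leq N-3\}\big)\subset\RR^{N-1}
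\]
have measure zero, then $b_w$ has the renormalization property. For $w=\bw$ the first set is almost surely null by Fubini's theorem, since by \eqref{dens} the law of $D\bw(x)$ is absolutely continuous. The second one is almost surely null by Lemma~\ref{lem.cover} with $(d,k)=(3,2)$. We conclude by Remark~\ref{rem.ren}.
\cqfd

\noindent
{\bf Proof of Lemma~\ref{lem.iter}.}
Let $g_n$ be the term of index $n$ of the series \eqref{defw}. It is a sum of functions with disjoint supports, and $(m\lambda)^{-1}=\lambda^\alpha$. Hence $|Dg_n|\leq C\lambda^{n\alpha}$ and $|D^2g_n|\leq C\lambda^{n(\alpha-1)}$. The series thus converges in $C^1$, and
\begin{equation}\label{holder}
|Dw(x)-Dw(y)|\leq C\sum_{n\geq0}\lambda^{n\alpha}\min\big(1,\lambda^{-n}|x-y|\big)\leq C\,|x-y|^\alpha.
\end{equation}
Set $w_n:=h+\sum_{l<n}g_l$. By induction on $n=|v|$, \eqref{cell} gives
\begin{equation}\label{partial}
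w_n=\tau_v\circ h\circ S_v^{-1}\quad\mbox{and}\quad w_{n+1}=\tau_v\circ f\circ S_v^{-1}\qquad\mbox{near }S_v(B).
\end{equation}
The terms $g_l$, $l>n$, are all supported in one compact subset of $\bigcup_{|v'|=n+1}S_{v'}(U)$, and this union does not meet $S_v(\Omega)$. This proves \eqref{self}.

The boxes $S_i(B)$ are disjoint and lie in $U$, so $m^k\lambda^d<1$ and $|K|=0$. Finally, by \eqref{partial} we have $|Dw_n(x)|\leq C\lambda^{n\alpha}$ and $|w_n(x)-y|\leq Cm^{-n}$ for $x\in S_v(B)$ and $y\in\tau_v(Q)$. Letting $n\to\infty$ gives the last assertions.
\cqfd

\noindent
{\bf Proof of Lemma~\ref{lem.rand}.}
The $C^{1,\alpha}$ bound follows from Lemma~\ref{lem.iter}. The law of $G$ is invariant under translations of $x$, because the pairs $(\xi_{il},\xi'_{il})$ are invariant under rotations and $\theta$ is uniform. So $\bw$ is stationary.

Say that a $C^1$ map $w:\TT^d\to\RR^k$ is \emph{spread} if for all compact sets $\mathcal L\subset GL_k$ and $\mathcal A\subset GL_d$ there is a constant $C$ such that, for every Borel set $E$,
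\begin{equation}\label{spread}
\big|\{(x,L,A)\in\TT^d\times\mathcal L\times\mathcal A:\ L\,Dw(x)\,A\in E\}\big|\leq C\,|E|.
\end{equation}
We shall use that a submersion maps the Lebesgue measure of a compact set to a measure with bounded density. This follows from the local normal form of submersions.

\medskip\noindent
{\it Step 1: The map $w$ is spread.}
By \eqref{nondeg}, the map $(x,L,A)\mapsto L\,Df(x)\,A$ is a submersion on $\TT^d\times GL_k\times GL_d$, and the same holds for $h$. This settles the contribution of $\TT^d\setminus B$ to \eqref{spread}. It also shows that the image of the Lebesgue measure of $\Omega\times\mathcal L\times\mathcal A$ by this map has a bounded density. As $Df\neq0$ in $B$, this density is supported in an annulus $\{c\leq|M|\leq C\}$.

Up to the null set $K$, the box $B$ is covered by the sets $S_v(\Omega)$. By \eqref{self} we have $Dw=\lambda^{n\alpha}\,Df\circ S_v^{-1}$ in $S_v(\Omega)$ when $|v|=n$. Hence the words of length $n$ contribute to \eqref{spread} a density bounded by
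\[
C\,m^{kn}\,\lambda^{dn}\,\lambda^{-kdn\alpha}\;1_{\{c\lambda^{n\alpha}\leq|M|\leq C\lambda^{n\alpha}\}}.
\]
Now $m^k\lambda^{d-kd\alpha}=\lambda^{d-k-k(d+1)\alpha}=1$ by \eqref{alstar}. The annuli have bounded overlap, so the sum over $n$ is bounded.

\medskip\noindent
{\it Step 2: The map $\widetilde w$ is spread.}
There is nothing to prove if $N=d$. Otherwise $D\widetilde w=D\iota\,\diag(Dw(x'),I)$. For fixed $x$ the substitution $L\mapsto L\,D\iota$ preserves the measure and keeps $L$ in a fixed compact subset of $GL_p$. So we may discard the factor $D\iota$.

For $L_0\in\mathcal U_k$ and $A_0\in\mathcal U_d$ substitute $L=L_1\diag(L_0,I)$ and $A=\diag(A_0,I)\,A_1$. The Jacobians are bounded, and $L_1,A_1$ stay in fixed compact sets $\mathcal L_1,\mathcal A_1$ of invertible matrices. Average over $(L_0,A_0)$ and apply Step 1 to $M=L_0\,Dw(x')\,A_0$. The measure to be estimated is then at most
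\[
C\,\big|\{(M,L_1,A_1):\ |M|\leq C,\ L_1\in\mathcal L_1,\ A_1\in\mathcal A_1,\ L_1\diag(M,I)\,A_1\in E\}\big|.
\]
The map $(M,L_1,A_1)\mapsto L_1\diag(M,I)\,A_1$ is a submersion. Indeed, by equivariance it is enough to check this at $L_1=I$, $A_1=I$. There the variations of $L_1$, $A_1$ and $M$ generate respectively the last $N-d$ columns, the last $N-d$ rows and the remaining block. So the above quantity is at most $C|E|$.

\medskip\noindent
{\it Step 3: Conclusion.}
Fix $x$. The entries of $DG(x)$ are independent and have densities bounded uniformly in $x$. The point $G(x)$ is uniform in $\TT^N$ and independent of $(L,DG(x))$. Hence $(G(x),L,DG(x))$ has a bounded density on $\TT^N\times\mathcal U_p\times\mathcal U_N$. Since $D\bw(x)=L\,D\widetilde w(G(x))\,DG(x)$, Step 2 gives $\PP(D\bw(x)\in E)\leq C|E|$, which implies \eqref{dens}.
\cqfd

\noindent
{\bf Proof of Lemma~\ref{lem.cover}.}
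We follow \cite[Lemmas 2.6 and 2.7]{BBDM}. It is enough to work on the event where $|D\bw|\leq R$ and $|D\bw(x)-D\bw(y)|\leq R\,\omega(|x-y|)$, for a fixed $R$ on which the constants may depend. Set $p:=N-d+k$. The matrices of $\RR^{p\times N}$ of rank at most $N-d$ form an algebraic set of codimension $kd$. Its part of norm at most $R$ is thus covered by $C\delta^{kd-pN}$ balls of radius $\delta\leq1$.

Cover $\TT^N$ by $Cr^{-N}$ cubes of diameter at most $r$, with $r$ small. By \eqref{dens} applied at its center, a given cube contains a point where $\rank D\bw\leq N-d$ with probability at most $C\,\omega(r)^{kd}$. By Taylor's formula at such a point, the image of the cube lies within distance $Cr\,\omega(r)$ of an $(N-d)$-dimensional disc of radius $Cr$. So this image has measure at most $Cr^{N-d}(r\,\omega(r))^k$. The expectation of the total measure of these images is therefore at most
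\[
C\,r^{k-d}\,\omega(r)^{k(d+1)}=C\,\big(r^{-\alpha_*(d,k)}\,\omega(r)\big)^{k(d+1)},
\]
which tends to zero along a sequence $r\to0$.
\cqfd

\noindent
{\bf Proof of Lemma~\ref{lem.tube}.}
We use two classical facts of differential topology.
\begin{itemize}
\item[(F1)] \emph{The disc theorem} (\cite{Pal}, \cite[Chap.\,8, \S\,3]{Hir}). Let $O\subset\RR^d$, $d\geq2$, be open and connected, and let $C_i$ be finitely many closed boxes. Let $E_i,E_i'$ be orientation preserving smooth embeddings into $O$, defined near $C_i$. Assume that the $E_i(C_i)$ are pairwise disjoint, and so are the $E'_i(C_i)$. Then there is a smooth isotopy, compactly supported in $O$, from the identity to a diffeomorphism $\Theta$ such that $\Theta\circ E_i=E_i'$ near $C_i$ for all $i$.
\item[(F2)] \emph{Thom's transversality theorem} in relative form \cite[Chap.\,II, \S\,4]{GG}. A smooth map which is defined and non-degenerate near a closed subset of $\TT^d$ agrees near this subset with a smooth map which is non-degenerate on the whole of $\TT^d$.
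\end{itemize}
Since $\alpha<1/2$, the number $\gamma=m^{2-3/(1+\alpha)}$ tends to zero as $m\to\infty$. Fix $m$ so large that $U$ contains $m^2$ pairwise disjoint boxes $S_i(B)$ of ratio $\lambda$. By (F2) fix a non-degenerate map $h$ such that
\begin{equation}\label{h}
h(s,z)=z-z^\pm\quad\mbox{near }\Pi^\pm.
\end{equation}

\medskip\noindent
{\it Step 1: Splitting of the inlet.}
For $r,\zeta\in\RR$ set
\[
H_r(\zeta):=\zeta-\frac{\kappa(r)}{\pi m}\,\sin(2\pi m\zeta),
\]
and let $r_*\in(\frac14,\frac34)$ be defined by $\kappa(r_*)=1/2$. The function $H_r$ is odd and commutes with the translation by $1/m$. On $[0,\frac1{2m}]$ it is convex, strictly so if $\kappa(r)>0$. It fixes both endpoints of this interval, and $H_r'(0)=1-2\kappa(r)$. Set $t_r:=0$ if $r\leq r_*$. If $r>r_*$ let $t_r$ be the unique zero of $H_r$ in $(0,\frac1{2m})$. Then $t_r$ is continuous in $r$.

For $1\leq l\leq m$, the function $H_r$ maps
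\[
J_l(r):=\Big[\frac{l-1}m+t_r,\ \frac lm-t_r\Big]\quad\mbox{increasingly onto}\quad\Big[\frac{l-1}m,\frac lm\Big].
\]
By convexity $H_r'>0$ on $J_l(r)$, except at the two endpoints when $r=r_*$. At these exceptional points the function $(r,\zeta)\mapsto H_r(\zeta)$ has a critical point with Hessian
\begin{equation}\label{hess}
-2\kappa'(r_*)\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
which is invertible.

We split the two transverse directions one after the other. If $Q_i=[\frac{l_1-1}m,\frac{l_1}m]\times[\frac{l_2-1}m,\frac{l_2}m]$, set
\[
\mathbf H_s(\zeta):=\big(H_{s-1}(\zeta_1),H_{s-2}(\zeta_2)\big),\qquad R_i(s):=J_{l_1}(s-1)\times J_{l_2}(s-2)\subset Q.
\]
Then $\mathbf H_s$ is a homeomorphism from $R_i(s)$ onto $Q_i$. Its inverse $Y_i(s,\cdot)$ is smooth in $(s,y)$ for $y$ in the interior $\mathring Q_i$. For $s\leq5/4$, $\mathbf H_s$ is the identity and $R_i(s)=Q_i$. For $s\geq11/4$ these objects do not depend on $s$, the rectangles $R_i(s)$ are pairwise disjoint, and $Y_i(s,\cdot)$ extends near $Q_i$ as an orientation preserving local inverse of $\mathbf H_s$.

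\medskip\noindent
{\it Step 2: Connection to small copies of the cell.}
Choose distinct points $c_i\in(-3,3)^2$, and $\mu>0$ so small that the images of $B$ by the maps $E_i(x):=(4,c_i)+\mu x$ are pairwise disjoint and contained in $U$. Apply (F1) in $(-3,3)^2$ to $2m^2$ copies of $Q$. We get a smooth family $\Xi_s$, $s\in\RR$, of diffeomorphisms compactly supported in $(-3,3)^2$, equal to the identity for $s\leq13/4$ and independent of $s$ for $s\geq15/4$, such that
\begin{equation}\label{match}
\Xi_4\big(z^\pm+Y_i(4,\tau_i(y))\big)=c_i+\mu\,(z^\pm+y)\qquad\mbox{for $y$ near $Q$ and all }i\in\I.
\end{equation}
Define two disjoint compact sets, and a smooth map $F$ near them, by
\[
P^\pm:=\Big\{\big(s,\Xi_s(z^\pm+\zeta)\big):\ 0\leq s\leq4+\mu,\ \zeta\in\bigcup_{i\in\I}R_i(s)\Big\},\qquad
F\big(s,\Xi_s(z^\pm+\zeta)\big):=\mathbf H_s(\zeta).
\]
We have $P^\pm\setminus U=\Pi^\pm$, and by \eqref{h} $F=h$ near $\Pi^\pm$. By \eqref{match} we have $P^\pm\cap E_i(B)=E_i(\Pi^\pm)$, and $F=\tau_i\circ h\circ E_i^{-1}$ near this set.

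The map $F$ is non-degenerate on $P^\pm$. Indeed, $DF$ has rank two there, except possibly when $s=1+r_*$ and $m\zeta_1\in\mathbb Z$, or when $s=2+r_*$ and $m\zeta_2\in\mathbb Z$. Near a point of the first kind, $F=(H_{s-1}(\zeta_1),\zeta_2)$ in the coordinates $(s,\zeta_1,\zeta_2)$. In \eqref{nondeg} the terms $L\,DF$ and $DF\,A$ then generate the third column and the second row. By \eqref{hess} the terms $\partial_\xi DF$ generate the two remaining entries. Near a point of the second kind, the first component of $F$ is a function of $\zeta_1$ alone with positive derivative, and the argument is symmetric.

\medskip\noindent
{\it Step 3: Completion of the cell.}
The maps $h$ near $\TT^3\setminus U$, $F$ near $P^\pm$ and $\tau_i\circ h\circ E_i^{-1}$ near $E_i(B)$ agree near the intersections of these closed sets. So they define a non-degenerate map near their union. By (F2) we extend it to a non-degenerate map on $\TT^3$, still denoted by $F$.

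By (F1) there is a diffeomorphism $\Theta$, compactly supported in $U$, such that $\Theta\circ E_i=S_i$ near $B$ for all $i$. Set
\[
f:=F\circ\Theta^{-1},\qquad \Gamma^\pm:=\Theta(P^\pm).
\]
Then $f$ is non-degenerate, so $Df$ does not vanish. Properties \eqref{cell} and \eqref{Gamma} follow from Step 2.

\medskip\noindent
{\it Step 4: Rectification and test functions.}
For $(s,y)\in(0,4+\mu)\times\mathring Q_i$ set
\[
\Lambda_i^\pm(s,y):=\Theta\big(s,\Xi_s(z^\pm+Y_i(s,y))\big).
\]
These maps are diffeomorphisms onto pairwise disjoint open tubes contained in $\Gamma^\pm$, and $f(\Lambda_i^\pm(s,y))=y$. Thus $(\Lambda_i^\pm)^{-1}$ has the form $(w^1,f)$, and it rectifies $b_f$ in the sense of \eqref{rect}.

Take $\psi_\eta\in C_c^\infty(\mathring Q)$ with $0\leq\psi_\eta\leq1$, $|\nabla\psi_\eta|\leq C/\eta$ and $\int_Q(1-\psi_\eta)\leq\eta$. Define
\[
\chi_\eta^\pm\big(\Lambda_i^\pm(s,y)\big):=\kappa(s)\,\Big(1-\kappa\Big(\frac{s-4}\mu\Big)\Big)\,\psi_\eta\big(\tau_i^{-1}(y)\big),
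\]
and $\chi^\pm_\eta:=0$ outside the tubes $\Lambda_i^\pm$, $i\in\I$. This function is smooth, since it is compactly supported in the tubes. Let $x=\Lambda_i^\pm(s,y)$. There are three overlapping zones.
\begin{itemize}
\item If $s<1$, then $x=(s,z^\pm+y)$ and $b_f(x)=e_1$. So $b_f\cdot\nabla\chi_\eta^\pm(x)=\nu^\pm(x)\,\psi_\eta(\tau_i^{-1}(y))$.
\item If $3/4<s<4+\mu/4$, then $\chi_\eta^\pm=\psi_\eta\circ\tau_i^{-1}\circ f$ near $x$. So $b_f\cdot\nabla\chi^\pm_\eta(x)=0$.
\item If $s>4$, then by \eqref{match} $x=S_i(s',z^\pm+y')$ with $s':=(s-4)/\mu$ and $y':=\tau_i^{-1}(y)$. Moreover $b_f(x)=(m\lambda)^{-2}e_1$. So $b_f\cdot\nabla\chi_\eta^\pm(x)=-\gamma^{-1}\,\nu^\pm(S_i^{-1}(x))\,\psi_\eta(y')$.
\end{itemize}
We have $|\nabla\chi_\eta^\pm|\leq C/\eta$ in the first and third zones because $\Lambda_i^\pm$ is affine there, and in the second zone because $f$ is Lipschitz. Finally, the first and third zones each contribute $\int_Q(1-\psi_\eta)\leq\eta$ to the $L^1$ norm in \eqref{test}.
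\cqfd

\section{Examples}\label{s.exa}
We now apply the construction to two other choices of the type $(d,k,\alpha)$.

\subsection{The Morse--Sard exponent}\label{ss.sard}
When $k=1$ no splitting is needed, and the cell is given by one rectifying diffeomorphism.

\begin{Pro}\label{pro.sard}
Let $N\geq2$, $1\leq j\leq N-1$ and $\alpha:=j/(j+2)$.
\begin{itemize}
\item[$(i)$] There exists a stationary random map $\bw:\TT^N\to\RR^{N-j}$, bounded in $C^{1,\alpha}$ and satisfying \eqref{dens}, with the following property. Every realization has a set of critical values of positive measure whose level sets are not $j$-dimensional $C^1$ submanifolds.
\item[$(ii)$] Let $\omega$ be a modulus with $\liminf_{r\to0}r^{-\alpha}\omega(r)=0$. If a random map $\bw:\TT^N\to\RR^{N-j}$ satisfies \eqref{dens} and belongs almost surely to $C^{1,\omega}$, then almost surely its critical values form a null set.
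\end{itemize}
\end{Pro}

\noindent
{\bf Proof of Proposition~\ref{pro.sard}.}
Set $d:=j+1$ and $k:=1$, so that $\alpha=\alpha_*(d,k)$. Part $(ii)$ is Lemma~\ref{lem.cover}.

To prove $(i)$, let $B:=[-2,2]^d$ and let $U$ be its interior. By (F2) there is a Morse function $h$ on $\TT^d$ equal to $x_1$ near $B$. Since $1+\alpha<d$, we can fix $m\geq3$ so large that $U$ contains pairwise disjoint boxes $S_0(B),\dots,S_m(B)$ as follows. For $1\leq i\leq m$, $S_i$ is a homothety of ratio $\lambda$. The map $S_0$ is an orientation preserving similarity which sends the direction $e_1$ to the direction $e_2$. Set
\[
E_i(x):=\big(\tau_i(x_1),\,c_i+\mu\,(x_2,\dots,x_d)\big)\quad\mbox{for }0\leq i\leq m,\qquad\mbox{with }\tau_0(y):=\tfrac34\,y.
\]
Here the points $c_i\in(-2,2)^{d-1}$ are distinct, and $\mu>0$ is so small that the boxes $E_i(B)$ are pairwise disjoint and contained in $U$.

By (F1) there is a diffeomorphism $W$, compactly supported in $U$, with $W\circ S_i=E_i$ near $B$ for $0\leq i\leq m$. Then $f:=h\circ W$ is a Morse function without critical point in $B$, and it satisfies \eqref{cell} for $\I=\{1,\dots,m\}$. We thus have a cell of type $(d,1,\alpha)$. Moreover, $f$ takes every value of $Q=[0,1]$ at a point of $\partial B\subset\Omega$, where $\nabla f=e_1$. It also takes every such value at a point of $S_0(B)\subset\Omega$, where $\nabla f$ is parallel to $e_2$.

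Let $y\in Q$. Choose an infinite word such that $y\in\tau_v(Q)$ for all its prefixes $v$, and let $x\in K$ be the common point of the corresponding boxes $S_v(B)$. By Lemma~\ref{lem.iter}, $w(x)=y$ and $\nabla w(x)=0$. By \eqref{self} each of these boxes contains a regular point of $w^{-1}(y)$ with normal $e_1$, and another one with normal $e_2$. These points converge to $x$. So $w^{-1}(y)$ is not a $C^1$ hypersurface near $x$.

Finally, define $\bw$ by \eqref{defbw}. By Lemma~\ref{lem.rand} it is stationary, bounded in $C^{1,\alpha}$, and satisfies \eqref{dens}. Each point $L\,\iota(y,x'')$, with $y\in Q$ and $x''\in\TT^{N-d}$, is a critical value of $\bw$, and these points form a set of positive measure. Since $\iota$ is injective, the associated level set is $G^{-1}(w^{-1}(y)\times\{x''\})$, which is not a $j$-dimensional $C^1$ submanifold.
\cqfd

\subsection{The deterministic case}\label{ss.det}
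In dimension two, a continuous divergence free field whose zero set is negligible has the renormalization property (see \cite{ABC2} and \cite[Section 2.2]{BBDM}). In dimension three this fails, even for cross products of gradients which are almost Lipschitz.

\begin{Pro}\label{pro.det}
For any $\alpha\in(0,1/2)$ there exists $w\in C^{1,\alpha}(\TT^3)^2$, smooth outside a Cantor set of measure zero, such that $b_w\in C^{0,2\alpha}(\TT^3)^3$ and $|\{b_w=0\}|=0$, and such that for every $T\in(0,1]$ estimate \eqref{anom} holds with $b=b_w$ for some smooth datum $u^0$, $|u^0|\leq1$.
\end{Pro}

\begin{Rem}
Since its critical set is negligible, $w$ has the weak Sard property of \cite[Definition 2.2]{BBDM}. So in dimension three this property does not prevent anomalous dissipation.
\end{Rem}

\noindent
{\bf Proof of Proposition~\ref{pro.det}.}
Let $w$ be given by \eqref{defw} for the cell of Lemma~\ref{lem.tube}. By Lemma~\ref{lem.iter}, $w$ is of class $C^{1,\alpha}$ and is smooth outside the null set $K$. Outside $K$ it is non-degenerate by \eqref{self}. The matrices of rank one have codimension two in $\RR^{2\times3}$, so $\{b_w=0\}\setminus K$ is a one-dimensional submanifold. Hence $|\{b_w=0\}|=0$.

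By \eqref{partial} we have
\[
b_w=b_h+\sum_{n\geq0}\lambda^{2n\alpha}\sum_{|v|=n}(b_f-b_h)\circ S_v^{-1},
\]
where $b_f-b_h$ is smooth and compactly supported in $U$. The computation \eqref{holder} with $2\alpha<1$ in place of $\alpha$ gives $b_w\in C^{0,2\alpha}$.

Finally, Steps 2 to 4 of the proof of Theorem~\ref{thm.main} do not use the value of $\alpha$. Applied with $\sigma=1$ and $a=I$, they yield \eqref{anom}.
\cqfd

\end{document}
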